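\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\wdt}{\widetilde}
\newcommand{\Qbar}{\overline{\QQ}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Good reduction and \'etale invariants]{Good reduction of Calabi--Yau threefolds\\ is not determined by \'etale invariants}
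\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finite set of odd primes, we construct two Calabi--Yau threefolds $X$ and $X'$ over a number field such that $X$ has good reduction away from $2$, $X'$ has no potentially good reduction above any of the given primes, and every finite \'etale cover of the moduli stack has Galois-isomorphic fibers at $X$ and $X'$. Hence the N\'eron--Ogg--Shafarevich criterion cannot be restored in dimension three by replacing $H^3$ with other \'etale invariants. The main step is a congruence subgroup theorem for the moduli space of Enriques surfaces: its \'etale fundamental group is a finite extension of the profinite completion of an arithmetic group.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Calabi--Yau threefold} we mean a smooth projective threefold $X$ with $\omega_X\simeq\mc O_X$ and $H^1(X,\mc O_X)=H^2(X,\mc O_X)=0$. A variety over a $p$-adic field has \emph{potentially good reduction} if, after a finite field extension, it is the generic fiber of a smooth proper algebraic space over the ring of integers.

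For abelian varieties this property can be read from the Galois action on $H^1$. This is the N\'eron--Ogg--Shafarevich criterion (see \cite{ST}). For K3 surfaces with a suitable semi-stable model it can be read from $H^2$ (see \cite{LM,CLL}). Chmiel and Oczko \cite{CO}, using a degeneration of Cynk and van Straten \cite{CvS}, showed that the pattern stops there: for $p>5$ there is a Calabi--Yau threefold whose $H^3$ is unramified and crystalline, but which has no potentially good reduction.

Cohomology fails in the same way for curves of genus at least two. In that case Oda \cite{Oda} repaired the criterion by passing to a finer invariant, the pro-$\ell$ fundamental group. It is therefore natural to ask which invariant should replace $H^3$.

There are many candidates. One can take the cohomology or the finite coverings of $X$, of its configuration spaces, or of any smooth proper variety built from $X$ functorially in families. All of these are assembled from \emph{\'etale invariants}, that is, from rules $\mc F$ which attach to a family of polarized Calabi--Yau threefolds a finite \'etale cover of its base (Definition \ref{def:inv}). The value of $\mc F$ on a threefold over a field $K$ is a finite set with an action of the absolute Galois group $\Gal_K$. We prove that all \'etale invariants taken together are not enough.

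\begin{theorem*}
Let $P$ be a finite set of odd primes. There exist a number field $K$ and polarized Calabi--Yau threefolds $X$ and $X'$ over $K$ such that:
\begin{itemize}
\item for every \'etale invariant $\mc F$ over $K$ there is a $\Gal_K$-equivariant bijection
$$\mc F(X)\simeq\mc F(X'),$$
natural in $\mc F$;
\item $X$ has a smooth projective model over $\Spec\mc O_K[\tfrac12]$;
\item at every place of $K$ above $P$, neither $X'$ nor any smooth proper variety birational to $X'$ has potentially good reduction.
\end{itemize}
\end{theorem*}

The first property says that $X$ and $X'$ define conjugate sections of the arithmetic fundamental group of the moduli stack. It concerns the whole Galois group, not only inertia, and it covers $\ell$-adic local systems for all $\ell$, including $\ell\in P$. Any condition on these Galois actions that follows from good reduction, such as being unramified or crystalline, is thus satisfied by $X'$.

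Both threefolds are of the type introduced in \cite{FHSV}: they are free quotients of $S\times E$, where $S$ is the K3 cover of an Enriques surface and $E$ is an elliptic curve. The moduli space of Enriques surfaces is $\Gamma\backslash\mc D^\circ$, where $\Gamma$ is an arithmetic group of type $\mathrm O(2,10)$ and $\mc D^\circ$ is the complement of infinitely many hyperplanes in its symmetric domain (see \cite{Namikawa}). The group $\pi_1(\mc D^\circ)$ is not finitely generated, and it plays the role that the Torelli group plays for curves. The Main Theorem rests on the fact that finite covers see almost none of it.

\begin{theorem}\label{th:csp}
Let $G$ be the orbifold fundamental group of $\Gamma\backslash\mc D^\circ$. The kernel of the map of profinite completions $\widehat G\to\widehat\Gamma$ is a finite abelian group of order dividing $2^{13}$.
\end{theorem}

Several ideas in the proof come from earlier work. Liedtke and Matsumoto \cite[Section 3]{LM} found Enriques surfaces without potentially good reduction whose K3 covers have good reduction, and $X'$ degenerates by the same mechanism. Toledo \cite{Toledo} showed, using central extensions of the kind discovered by Deligne \cite{Deligne}, that a loop around a totally geodesic divisor can acquire finite order in a profinite completion. His hyperplanes are disjoint while ours cross, and we argue differently. Our generators of $\pi_1(\mc D^\circ)$ are found by an induction modelled on that of Allcock and Basak \cite{AB}, who suggested applying their method to Enriques surfaces.

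In Section \ref{sec:construction} we write down $X$ and $X'$. Section \ref{sec:group} describes generators and relations in $G$, and Section \ref{sec:finite} deduces Theorem \ref{th:csp}. We compare the \'etale invariants of the two threefolds in Section \ref{sec:invariants}, and we prove in Section \ref{sec:bad} that $X'$ has no smooth model.

\section{Construction}\label{sec:construction}

We use the involutions of Kond\=o and Mukai on Kummer surfaces of product type (see \cite[Section 4]{Ohashi}). Since we need them over $\ZZ[\frac12]$, we give explicit formulas.

Let $\mc B_0\subset\Spec\ZZ[\frac12,\lambda,\mu]$ be the open set where $\lambda(1-\lambda)\mu(1-\mu)$ is invertible. Let $\mc B\subset\mc B_0$ be the open set where $\lambda-\mu$ is invertible as well. We write $E_\lambda$ for the Legendre curve $v^2=x(x-1)(x-\lambda)$. The double cover
$$
w^2=x(x-1)(x-\lambda)\,y(y-1)(y-\mu)
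$$
of $\PP^1\times\PP^1$ has sixteen nodes in each fiber. Blowing them up gives a smooth projective family of K3 surfaces $\mc S\to\mc B_0$, the Kummer surfaces of $E_\lambda\times E_\mu$.

Let $\Sigma$ be the blow-up of $\PP^1\times\PP^1$ in the four points
$$p_i=(x_i,y_i)\in\{(0,0),\ (1,1),\ (\infty,\infty),\ (\lambda,\mu)\}.$$
We use the following notation on $\Sigma$:
\begin{itemize}
\item $R_i$ is the exceptional curve over $p_i$;
\item $F_1,F_2$ are the classes of the fibers of $x$ and $y$, and $\Delta:=F_1+F_2-\sum R_i$;
\item $l_i$ and $l_i'$ are the strict transforms of $\{x=x_i\}$ and $\{y=y_i\}$;
\item $C_i$ is the strict transform of the $(1,1)$-curve through the points $p_j$, $j\neq i$.
\end{itemize}
Over $\mc B$ no $(1,1)$-curve contains all four points, so $\Delta$ is not effective and $C_i$ has class $R_i+\Delta$. Put $Q:=(\lambda-\mu)xy+\mu(1-\lambda)x-\lambda(1-\mu)y$ and
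\begin{equation}\label{eq:eps}
x':=\lambda+\lambda(1-\lambda)\frac{(y-\mu)(x-y)}{Q},\qquad
y':=\mu+\mu(1-\mu)\frac{(x-\lambda)(x-y)}{Q}.
\end{equation}

\begin{lemma}\label{lem:iota}
Over $\mc B$, the map $\varepsilon\colon(x,y)\mapsto(x',y')$ is an involution of $\Sigma$, and it lifts to an involution $\iota$ of $\mc S$ without fixed points.
\end{lemma}

\begin{proof}
The curve $Q=0$ passes through the three finite points $p_i$, and
$$
Qx'=\lambda y\big((1-\mu)x-(1-\lambda)y+\mu-\lambda\big),\qquad Q(x'-1)=(1-\lambda)(y-1)(\mu x-\lambda y).
$$
The four divisors $l_i'+C_i$ are disjoint. Hence $x'$ is a morphism $\Sigma\to\PP^1$, and its fiber over $x_i$ is $l'_i+C_i$, of class $F_2+\Delta$. By symmetry, the fiber of $y'$ over $y_i$ is $l_i+C_i$, of class $F_1+\Delta$. Since $(F_1+\Delta)(F_2+\Delta)=1$, the morphism $(x',y')$ is birational. It contracts $C_i$ to $p_i$, so it defines an automorphism $\varepsilon$ of $\Sigma$ with
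$$\varepsilon^*F_1=F_2+\Delta,\qquad\varepsilon^*F_2=F_1+\Delta,\qquad\varepsilon^*R_i=R_i+\Delta.$$
It follows that $\varepsilon$ exchanges $l_i$ with $l'_i$ and that $\varepsilon^2$ fixes all divisor classes. Therefore $\varepsilon^2=1$.

Consider a geometric fiber. As $l_i\cap l_i'=\varnothing$, no fixed point of $\varepsilon$ lies on the eight lines. An irreducible curve disjoint from these lines would have class proportional to $\Delta$, hence equal to $\Delta$ by adjunction. So the fixed points are isolated, and $d\varepsilon=-1$ at each of them. There is at least one, because $\chi(\mc O_\Sigma)$ is odd.

The divisor $\sum(l_i+l_i')$ is cut out by a section $b$ of $\omega_\Sigma^{-2}$, and $\mc S$ is obtained by blowing up the nodes of the double cover $\{w^2=b\}\subset\omega_\Sigma^{-1}$. We have $\varepsilon^*b=\pm b$. At a fixed point $b$ does not vanish and $\varepsilon$ acts trivially on $\omega_\Sigma^{-1}$. Thus $\varepsilon^*b=b$, and $\varepsilon$ lifts to an involution of the double cover which fixes both points over each fixed point. Its composition with the covering involution acts freely and induces $\iota$.
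\end{proof}

Let $E:=E_{-1}$, an elliptic curve over $\ZZ[\frac12]$. The involution $(\iota,-1)$ acts freely on $\mc S\times E$. It acts by $-1$ on $H^1(\mc O)$ and $H^2(\mc O)$ of each fiber, and it preserves the volume form. We obtain the following.

\begin{theorem}\label{th:family}
The quotient $\mc X:=(\mc S\times E)/(\iota,-1)$ is a smooth projective family of Calabi--Yau threefolds $X_{\lambda,\mu}$ over $\mc B$.
\end{theorem}

It remains to choose the parameters. Let $\alpha$ be a root of
\begin{equation}\label{eq:alpha}
(\alpha^2-\alpha+1)^3+2^7\alpha^2(1-\alpha)^2=0
\end{equation}
and let $\beta:=1/(1-\alpha)$. Both $E_\alpha$ and $E_\beta$ have $j$-invariant $-2^{15}$, so they have complex multiplication by the ring of integers of $\QQ(\sqrt{-11})$.

\begin{lemma}\label{lem:lambda}
There is an algebraic number $\lambda\neq\alpha$ such that $\lambda$, $1-\lambda$ and $\lambda-\beta$ are units at all odd places, and $\lambda\equiv\alpha$ at all places above $P$.
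\end{lemma}

\begin{proof}
By (\ref{eq:alpha}), the numbers $\alpha$, $1-\alpha$, $\beta$ and $1-\beta$ are units of $\ZZ[\alpha]$. The difference $\beta-\alpha=(\alpha^2-\alpha+1)/(1-\alpha)$ is a unit of $A:=\ZZ[\frac12,\alpha]$, but it is not a unit above $2$.

Let $q$ be the product of the primes in $P$. Choose $d\geq3$ such that $(T-\alpha)^d\equiv1\pmod{qA}$ for $T=0,1,\beta$. By Lagrange interpolation there is $r\in A[T]$ of degree at most $2$ such that the monic polynomial $g(T):=(T-\alpha)^d+q\,r(T)$ satisfies $g(0)=g(1)=g(\beta)=1$. Since $\beta-\alpha$ is not a root of unity, $g\neq(T-\alpha)^d$. Any root $\lambda\neq\alpha$ of $g$ has the required properties.
\end{proof}

With this $\lambda$ we set
$$X:=X_{\lambda,\beta},\qquad X':=X_{\lambda,\alpha}.$$
If $K$ contains $\alpha$ and $\lambda$, then $(\lambda,\beta)$ is a point of $\mc B$ over $\mc O_K[\frac12]$. So the second part of the Main Theorem follows from Theorem \ref{th:family}. The polarization will be chosen in Section \ref{sec:invariants}.

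\section{Fundamental group of the moduli space}\label{sec:group}

We begin by recalling the period domain. Let $M:=\ZZ f\oplus\ZZ f'\oplus E_8$, where $f,f'$ are isotropic, $f\cdot f'=1$, and $E_8$ is negative definite. Let $\mc C$ be the component of $\{y\in M_\RR:y^2>0\}$ containing $f+f'$, and let $W$ be the group of isometries of $M$ preserving $\mc C$. For $u\in E_8$, the group $W$ contains the Eichler transformation
$$T_u(x):=x+(x\cdot f)u-(x\cdot u)f-\tfrac12u^2(x\cdot f)f,$$
and also the transformation $T'_u$ defined in the same way with $f'$ in place of $f$. The orbit $Wf$ contains $f'$ and all $T_u(f')$, so it spans $M$.

The period lattice of Enriques surfaces is $N:=\ZZ e\oplus\ZZ e'\oplus M(2)$, where $e,e'$ is another hyperbolic pair. In this section and the next, dots and squares refer to the form on $M$. The map $z\mapsto\omega(z):=-z^2e+e'+z$ identifies
$$\mc D:=M_\RR+i\mc C$$
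with a component of the period domain of $N$. Let $\Gamma$ be the group of automorphisms of $\mc D$ induced by isometries of $N$. It contains $W$, the translations $t_v(z)=z+v$ for $v\in M$, and the involution $s(z)=-z/z^2$, which comes from exchanging $e$ and $e'$.

The \emph{height} of $z$ is $\hgt(z):=(\im z)^2$. It satisfies $\hgt(sz)=\hgt(z)/|z^2|^2$. Its inverse is the squared length of $e$ for the positive definite majorant attached to $\omega(z)$. Along a geodesic this is a non-negative combination of exponentials, so the horoballs
$$V_n:=\{z\in\mc D:\hgt(z)>1/n^2\}$$
are geodesically convex.

A \emph{mirror} is the locus where $\omega(z)$ is orthogonal to a vector $\delta=ke+ne'+w\in N$ of norm $-2$. The norm condition reads $kn+w^2=-1$, so $k$ and $n$ are odd. We take $n>0$, and we call $n$ the \emph{level} and $c:=w/n$ the \emph{center} of the mirror. Since $w^2\equiv-1\pmod n$, the center determines the mirror. Its equation is $(z-c)^2=-1/n^2$, which for $z=x+iy$ means
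\begin{equation}\label{eq:mirror}
(x-c)\cdot y=0,\qquad y^2-(x-c)^2=1/n^2.
\end{equation}
As $y^\perp$ is negative definite, the height on the mirror is at most $1/n^2$. Equality holds exactly on its \emph{summit} $\{c+iy:y^2=1/n^2\}$. Any two vectors of norm $-2$ in $N$ have even product, so mirrors can only meet orthogonally. Hence their union $\mc H$ is a normal crossing divisor.

Put $\mc D^\circ:=\mc D\setminus\mc H$ and $\Pi:=\pi_1(\mc D^\circ)$. The orbifold fundamental group $G$ consists of all lifts of elements of $\Gamma$ to the universal cover of $\mc D^\circ$, and
$$1\longrightarrow\Pi\longrightarrow G\longrightarrow\Gamma\longrightarrow1 .$$

Suppose that a subgroup $J\subset\Gamma$ preserves a simply connected submanifold $O\subset\mc D^\circ$, and choose a sheet $\wdt O$ of the universal cover over $O$. Each element of $J$ has a unique lift preserving $\wdt O$, and this defines a homomorphism $J\to G$. We apply this first to $V:=V_1$, which meets no mirror. We fix a sheet $\wdt V$ and use it to regard $W$ and the translations $t_v$ as lying in $G$. Loops are always based in $V$.

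Next we lift $s$. For $y\in\mc C$ with $y^2=1$, the point $iy$ lies only on the mirror with center $0$. On the curve $\{\xi y:\im\xi>0\}$ the involution $s$ acts by $\xi\mapsto-1/\xi$. Take a small hyperbolic circle around $\xi=i$, and let $\eta$ be its half with $\re\xi\leq0$. It runs from a point $z_0\in V$ to $sz_0$. Lift $\eta$ starting in $\wdt V$, and let $\sigma\in G$ be the lift of $s$ which takes the initial point of the lifted arc to its end point. By continuity, $\sigma$ depends neither on $y$ nor on the circle. In particular,
\begin{equation}\label{eq:comm}
\sigma w=w\sigma\qquad\text{for all }w\in W.
\end{equation}
The element $m:=\sigma^2\in\Pi$ is the loop going around the whole circle. We also put
$$a_v:=\sigma t_v\sigma\qquad\text{for }v\in M.$$

\begin{proposition}\label{prop:relations}
The following relations hold in $G$:
\begin{align}
a_f\,t_v\,a_f^{-1}&=t_{v-v^2f}\,T_{2v}\qquad\text{for }v\in E_8,\label{eq:R1}\\
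(a_f\,t_{f'})^4&=1.\label{eq:R2}
\end{align}
\end{proposition}

\begin{proof}
We first construct a lift $a$ of $\bar a:=st_fs\in\Gamma$ which satisfies both relations. Then we show that $a=a_f$.

\emph{Step 1.} Write $z=\tau f'+\rho f+\zeta$ with $\zeta\in E_8\otimes\CC$. Then $\im\tau>0$ and $\hgt(z)=2\im\tau\im\rho+(\im\zeta)^2$. The group $\SL_2(\RR)$ acts on $\mc D$ by
$$
g(\tau,\zeta,\rho)=\Big(g\tau,\ \frac{\zeta}{j},\ \rho+\frac{g_{21}\zeta^2}{2j}\Big),\qquad j=j(g,\tau):=g_{21}\tau+g_{22},
$$
and $g$ divides the height by $|j|^2$. We have $\bar a(z)=(z-z^2f)/(1-2\tau)$, so $\bar a$ and $t_{f'}$ act as the matrices $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Their product has order $4$. Moreover, for $v\in E_8$,
$$\bar a\,t_v\,\bar a^{-1}(\tau,\zeta,\rho)=\big(\tau,\ \zeta+2\tau v+v,\ \rho-2\zeta\cdot v-2\tau v^2-v^2\big)=t_{v-v^2f}T_{2v}(\tau,\zeta,\rho).$$
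Thus $\bar a$ satisfies both relations in $\Gamma$.

Let $J\subset\Gamma$ be generated by $\bar a$, the translations and the $T_u$. Each element of $J$ acts on $\tau$ through some $g\in\SL_2(\ZZ)$ and divides the height by $|j(g,\tau)|^2$. Hence
$$O:=JV=\{z:\hgt(z)>\kappa(\tau)\},$$
where $\kappa(\tau)$ is the minimum of the numbers $|j(g,\tau)|^2$ that occur. The function $\kappa$ is continuous, since locally only finitely many of them matter. So $O$ is the set where $\im\rho$ exceeds a continuous function of $(\tau,\zeta)$, and it is contractible. The sheet $\wdt O\supset\wdt V$ gives a homomorphism $J\to G$ which agrees with our lifts of $t_v$ and $T_u$. We define $a$ as the image of $\bar a$.

\emph{Step 2.} On the surface $\zeta=0$ we use the coordinates $\rho':=-1/(2\tau)$ and $\rho$. Then
$$s(\rho',\rho)=(\rho,\rho'),\qquad t_f(\rho',\rho)=(\rho',\rho+1),\qquad\bar a(\rho',\rho)=(\rho'+1,\rho),$$
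and $V$ is given by $\im\rho>|\rho'|^2/\im\rho'$. Let $R$ be the region $\im\rho,\ \im\rho'>\frac12$ in this surface. We claim that $\rho-\rho'\in\ZZ$ on $R\cap\mc H$.

Indeed, let $\delta=ke+ne'+w$ with $w=k_1f'+k_2f+u$ and $u\in E_8$. Its mirror is given by $n\rho+k\rho'+2k_1\rho\rho'=k_2$. Therefore
$$(2k_1\rho+k)(2k_1\rho'+n)=2k_1k_2+kn=-1-u^2\geq-1 .$$
If $k_1\neq0$, the two factors on the left lie in the same half-plane at distance more than $1$ from $\RR$. Their product, being real, is then less than $-1$, which is impossible. So $k_1=0$ and $n\rho+k\rho'$ is real. This forces $kn<0$, hence $kn=-1$, and the claim follows.

Consequently the sets
$$R_+:=\{\im\rho>\im\rho'\}\cap R\ \subset\ R':=\{\rho-\rho'\notin\RR\setminus(0,1)\}\cap R$$
lie in $\mc D^\circ$. The first is convex and the second is star-shaped. The set $V\cap R$ is connected and contained in $R_+$, so $\wdt V$ determines sheets $\wdt R_+\subset\wdt R'$. The point $(\rho',\rho)=(i,3i)$ and its images under $t_f$ and $\bar a$ lie in $V\cap R$. Hence $t_f$ and $a$ preserve $\wdt R_+$.

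Now define $\sigma$ using $y=f+\frac12f'$. At the point $\xi y$ we have $\rho-\rho'=\xi+1/\xi$. Along $\eta$ this function is real only once, with a value in $(-1,0)$. So the arc $t_f\eta$ stays in $R'$, and $t_f\sigma$ maps a point of $\wdt R_+$ into $\wdt R'$. Since $t_fs$ preserves $R'$, the element $t_f\sigma$ preserves $\wdt R'$. Its square then preserves $\wdt R'$ and covers $t_f\bar a$, so it preserves $\wdt R_+$. We conclude that $(t_f\sigma)^2=t_fa$, that is, $a=\sigma t_f\sigma$.
\end{proof}

Let $G_0\subset G$ be the subgroup generated by $\sigma$, $W$ and the translations.

\begin{proposition}\label{prop:generators}
The group $\Pi$ is generated by the $G_0$-conjugates of $m$.
\end{proposition}

\begin{proof}
Let $\Pi'$ be the subgroup generated by these conjugates. Let $\Pi_n\subset\Pi$ be the image of $\pi_1(V_n\setminus\mc H)$.

\emph{Step 1.} Attach to each mirror its \emph{curtain} $\{z:(z-c)^2\in[-1/n^2,0)\}$. This is a real hypersurface bounded by the mirror. It consists of the points $x+iry$ with $0<r\leq1$ and $x+iy$ on the mirror. By (\ref{eq:mirror}) the curtains form a locally finite family, and two of them meet only where $y$ is orthogonal to the difference of their centers. A loop that avoids all curtains is trivial in $\Pi$, because increasing $r$ pushes it into $V$.

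Call $y$ \emph{generic} if it is orthogonal to no non-zero vector of $M$. By general position, every loop is a product of loops that cross a single curtain once, at a point with generic imaginary part $y$. The part of this curtain with $\im z\in\RR_{>0}\,y$ is a half-ball which meets no other curtain. So the crossing can be moved to just below the summit. The resulting loop $m(c,y)$ descends from $V$ along the ray $c+i\RR_{>0}\,y$, encircles the mirror, and returns. Thus the loops $m(c,y)$ generate $\Pi$, and $\Pi_n$ is contained in the subgroup generated by those of level less than $n$.

At level $1$ we have $m(c,y)=t_cmt_c^{-1}\in\Pi'$. We now fix a mirror of level $n\geq3$ with center $c=w/n$. Assuming by induction that $\Pi_n\subset\Pi'$, we show that $m(c,y)\in\Pi'$.

\emph{Step 2.} Let $z$ be any point of the summit and let $O_z$ be a small geodesic ball around it. The group $\pi_1(O_z\setminus\mc H)$ is abelian, and $(O_z\cap V_n)\setminus\mc H$ is connected by convexity. So a small loop around our mirror in $O_z$, joined to $V$ by a path in $V_n\setminus\mc H$, defines an element $m_z\in\Pi$ up to conjugation by $\Pi_n$. This class is locally constant in $z$, hence constant on the summit, and it contains all $m(c,y)$. It is therefore enough to prove that $m_z\in\Pi'$ for one $z$.

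Suppose that $z\in t_vs(V_n)$ for some $v\in M$. Then $m_z$ is represented by a loop in $(V_n\cup t_vsV_n)\setminus\mc H$. The intersection $V_n\cap t_vsV_n$ is convex, so it remains connected after removing $\mc H$, and it contains the arc $t_v\eta$. By van Kampen's theorem, $m_z$ lies in the subgroup generated by $\Pi_n$ and $(t_v\sigma)\Pi_n(t_v\sigma)^{-1}$. Both are contained in $\Pi'$.

\emph{Step 3.} It remains to find $z$ and $v$. Since $w\notin nM$ and $Wf$ spans $M$, we may apply an element of $W$ and assume that $n\nmid w\cdot f$. Adding to $w$ a multiple of $nf'$ and then a multiple of $nf$, we obtain $u=w-nv$ with
$$0<|u\cdot f|<n/2,\qquad|u^2|\leq n\,|u\cdot f|<n^2/2 .$$
The point $z=c+iy/n$, with $y^2=1$, lies in $t_vs(V_n)$ if and only if $|(z-v)^2|<1$. This means
$$|u^2-1+2i\,u\cdot y|<n^2 .$$
The infimum of $(u\cdot y)^2$ over all such $y$ is $\max(u^2,0)$. So the infimum of the left-hand side is $|u^2|+1$, which is less than $n^2$.
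\end{proof}

\section{Finite quotients}\label{sec:finite}

In this section we prove Theorem \ref{th:csp}. In a finite quotient of $G$, the element $t_v$ depends only on $v$ modulo some integer. The lattice $M$ has no isotropic planes, but its reductions do, and there the conjugates of (\ref{eq:R1}) begin to interact. The computation is in the spirit of the commutator arguments used in the congruence subgroup problem (see \cite{PR} for a survey).

\begin{proof}[Proof of Theorem \ref{th:csp}]
The kernel of $\widehat G\to\widehat\Gamma$ is the closure of the image of $\Pi$. It suffices to show that in every finite quotient $\overline G$ of $G$ the image of $\Pi$ is abelian of order dividing $2^{13}$. From now on we compute in $\overline G$.

Choose $\nu\geq1$ such that $t_v=1$ for all $v\in\nu M$. Let $Z\subset\overline G$ be the image of the subgroup of $W$ acting trivially on $M/\nu M$. It is normalized by $W$. It commutes with the translations, since $wt_vw^{-1}=t_{wv}$, and it commutes with $\sigma$ by (\ref{eq:comm}).

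For every prime $\ell$, the lattice $E_8\otimes\ZZ_\ell$ is a sum of four hyperbolic planes. So $M/\nu M$ contains three mutually orthogonal hyperbolic pairs $(f_i,f_i')$, where $(f_1,f_1')=(f,f')$ and the other two come from $E_8$. Modulo $\nu$, the transformations $T_{f_2'}$ and $T'_{f_2}$ act on $f_1,f_2$ by the two elementary matrices, act dually on $f_1',f_2'$, and fix $f_3$. Hence every matrix in $\SL_2(\ZZ)$ is realized in this way by an element of $W$.

Put $t:=t_{f_3}$. We apply (\ref{eq:R1}) with $v\equiv f_3$ and conjugate by such elements. This gives
$$a_u\,t\,a_u^{-1}=t\,\theta_u\qquad\text{for }u=f_1,\ f_2,\ f_1+f_2,$$
where $\theta_u\in W$ acts on $M/\nu M$ by $x\mapsto x+2(x\cdot u)f_3-2(x\cdot f_3)u$. Each $\theta_u$ fixes $f_1,f_2,f_3$ and commutes with $\sigma$. So it commutes with $m$, $t$, $a_{f_1}$ and $a_{f_2}$. By the definition of $a_v$ we have $a_{f_1+f_2}=a_{f_1}m^{-1}a_{f_2}$. Conjugating $t$ by both sides, we get
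$$t\,\theta_{f_1+f_2}=a_{f_1}\,(m^{-1}t\,m\,\theta_{f_2})\,a_{f_1}^{-1},$$
and therefore
$$m^{-1}t\,m=t\cdot\theta_{f_1}^{-1}\theta_{f_1+f_2}\theta_{f_2}^{-1}.$$
The product of the three $\theta$'s acts trivially on $M/\nu M$, so it lies in $Z$.

Define $\varphi(v)\in\overline G$ by $m^{-1}t_vm=t_v\varphi(v)$. Then $w\varphi(v)w^{-1}=\varphi(wv)$ for $w\in W$. The vectors $v$ with $\varphi(v)\in Z$ form a $W$-stable subgroup of $M/\nu M$. It contains $f_3$, hence also $f=f_3-T_{f_3'}f_3$, so it is the whole group. Thus $\varphi\colon M\to Z$ is a homomorphism.

By (\ref{eq:R1}), each $T_{2u}$ is a word in $\sigma$ and translations, so it commutes with $Z$. Taking $u,v\in E_8$ with $u\cdot v=1$, we find $\varphi(v)=\varphi(T_{2u}v)=\varphi(v-2f)$. Hence $\varphi$ vanishes on $2f$, and by equivariance on $2M$. The abelian group $\Phi:=\varphi(M)$ therefore has order dividing $2^{10}$.

The group $\Phi$ is normalized by $G_0$ and commutes with $m$. Modulo $\Phi$, the element $m$ is central in the image of $G_0$. By Proposition \ref{prop:generators}, the image of $\Pi$ is contained in the abelian group $\langle m,\Phi\rangle$.

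Finally, conjugate (\ref{eq:R2}) by an element of $W$ realizing $-1\in\SL_2(\ZZ)$. Since $a_{-f}=m\,a_f^{-1}m$, we obtain
$$1=(a_{-f}\,t_{-f'})^4\equiv m^8\,(t_{f'}a_f)^{-4}=m^8\pmod\Phi .$$
So the order of $\langle m,\Phi\rangle$ divides $8\cdot2^{10}$.
\end{proof}

\section{\'Etale invariants}\label{sec:invariants}

Let $\mc M$ be the stack over $\QQ$ of smooth proper families of Calabi--Yau threefolds equipped with a fiberwise ample section of the relative Picard scheme. It is a Deligne--Mumford stack, locally of finite type.

\begin{definition}\label{def:inv}
An \emph{\'etale invariant} over a field $K$ of characteristic zero is a finite \'etale morphism $\mc F\to\mc M_K$. For a polarized Calabi--Yau threefold $Y$ over $K$, we write $\mc F(Y)$ for the geometric fiber of $\mc F$ at $Y$, with its action of $\Gal_K$.
\end{definition}

An \'etale invariant over $\Qbar\subset\CC$ also gives a finite covering of the base of every polarized holomorphic family. Besides Theorem \ref{th:csp}, we need two classical results: the Torelli theorem together with the surjectivity of the period map, and the finiteness of the congruence kernel.

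\begin{lemma}[Chapter VIII, \cite{BHPV}]\label{lem:torelli}
Let $\Lambda$ be the K3 lattice and let $h\in\Lambda$ have positive norm. Marked complex K3 surfaces on which $h$ is ample have a fine moduli space. The period map identifies it with the set of periods in $h^\perp$ that are orthogonal to no vector of norm $-2$ in $h^\perp\subset\Lambda$.
\end{lemma}

\begin{lemma}[\cite{Raghunathan,Kneser}]\label{lem:kernel}
Let $\Gamma_1\subset\Spin(\QQ)$ be an arithmetic subgroup of the spin group of a non-degenerate rational quadratic form of rank at least $8$ and Witt index at least $2$. Then the homomorphism $\widehat\Gamma_1\to\Spin(\mathbb A_f)$ has finite kernel.
\end{lemma}

We now polarize the family $\mc X$. Put $B:=\mc B_{\Qbar}$, fix $b=(\lambda,\mu)\in B(\Qbar)$, and let $\Lambda:=H^2(\mc S_b(\CC),\ZZ)$. The invariant and anti-invariant lattices of $\iota$ in $\Lambda$ are isomorphic to $M(2)$ and $N$ (see \cite[VIII.19]{BHPV}). We choose the second isomorphism so that the period of $\mc S_b$ lies in $\mc D$.

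As a local system on $B(\CC)$, the space $\Lambda_\QQ$ is the orthogonal sum of $H^1(E_\lambda)\otimes H^1(E_\mu)$ and a constant part. The constant part is spanned by the two rulings and the sixteen exceptional curves, all defined over $\mc B$, and it is the N\'eron--Severi space of a very general fiber. Invariant classes have type $(1,1)$ on every fiber, so $M(2)$ lies in the constant part.

The classes that are ample over $\mc B$ form a non-empty open cone in $M(2)_\QQ$. In this cone we choose the class $h$ of a line bundle on $\mc S$ which is orthogonal to no vector of norm $-4$ in $M(2)$. We polarize $\mc X$ by the norm of $h\boxtimes\mc O_E(0)$ along the double cover $\mc S\times E\to\mc X$.

We write $T(E_\lambda)$ for the full Tate module, a free $\widehat\ZZ$-module of rank two.

\begin{proposition}\label{prop:tate}
Let $I\subset\pi_1^{\text{\'et}}(B,b)$ be the kernel of the action on $T(E_\lambda)\times T(E_\mu)$. There is an open subgroup $I_0\subset I$ which acts trivially on $\mc F(X_b)$ for every \'etale invariant $\mc F$ over $\Qbar$.
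\end{proposition}

\begin{proof}
We first extend our family over $\mc D^\circ$. Suppose that $r\in\Lambda$ has norm $-2$ and is orthogonal to $h$ and to a period in $\mc D^\circ$. The vectors $r+\iota r\in M(2)$ and $r-\iota r\in N$ lie in negative definite subspaces, and their norms add up to $-8$. So the norm of $r+\iota r$ is $0$, $-4$ or $-8$. In the first case $r\in N$ and the period lies on a mirror. The second case contradicts the choice of $h$. In the third case $r\in M(2)$, which has no vectors of norm $-2$. Hence no such $r$ exists.

Lemma \ref{lem:torelli} therefore gives a family of marked K3 surfaces over $\mc D^\circ$, polarized by $h$. The isometry $\iota$ of $\Lambda$ fixes $h$ and each period, so it is induced by a fiberwise involution. Its fixed locus is smooth and proper over $\mc D^\circ$ and misses the fiber $\mc S_b$, so it is empty. Taking the product with $E$ and the quotient, we get a polarized family of Calabi--Yau threefolds over $\mc D^\circ$.

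Let $\Gamma_1$ be a torsion-free arithmetic subgroup of $\Spin(N_\QQ)$ which preserves $N$ and acts trivially on $N/4N$. It embeds in $\Gamma$ with finite index. It acts trivially on the discriminant group of $N$, so it acts on $\Lambda$ fixing $M(2)$. Thus the family descends to the manifold $\Gamma_1\backslash\mc D^\circ$, whose fundamental group $G_1$ is the preimage of $\Gamma_1$ in $G$.

The monodromy of $\pi_1(B(\CC),b)$ on $N_\QQ$ factors through the action on $H^1(E_\lambda)\times H^1(E_\mu)$ and the inclusion
$$\SL_2\times\SL_2=\Spin\big(H^1(E_\lambda)\otimes H^1(E_\mu)\big)\subset\Spin(N_\QQ).$$
The preimage $H\subset\pi_1(B(\CC),b)$ of $\Gamma_1$ has finite index. Over the corresponding cover of $B(\CC)$, the polarized family $\mc X$ is pulled back from $\Gamma_1\backslash\mc D^\circ$ by the period map. So the open subgroup $\widehat H\subset\pi_1^{\text{\'et}}(B,b)$ acts on every $\mc F(X_b)$ through the first arrow in
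$$\widehat H\longrightarrow\widehat G_1\longrightarrow\widehat\Gamma_1\longrightarrow\Spin(N_\QQ)(\mathbb A_f).$$
The second arrow has finite kernel by Theorem \ref{th:csp}, and the third by Lemma \ref{lem:kernel}. The composition factors through $\SL_2(\widehat\ZZ)^2$, so it is trivial on $I\cap\widehat H$. Hence $I\cap\widehat H$ has finite image in $\widehat G_1$, and we take for $I_0$ the kernel of $I\cap\widehat H\to\widehat G_1$.
\end{proof}

We can now prove the first part of the Main Theorem. By a \emph{path} we mean an isomorphism of fiber functors on the category of finite \'etale covers.

\begin{theorem}\label{th:same}
Let $\lambda\in\Qbar\setminus\{0,1,\alpha,\beta\}$. There is a number field $K$ such that the $\Gal_K$-sets $\mc F(X_{\lambda,\alpha})$ and $\mc F(X_{\lambda,\beta})$ are isomorphic for every \'etale invariant $\mc F$ over $K$, naturally in $\mc F$.
\end{theorem}

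\begin{proof}
The substitution $x\mapsto(1-x)/(1-\alpha)$ induces an isomorphism $E_\alpha\to E_\beta$ over $\Qbar$. It takes the $2$-torsion points with $x=0,1,\alpha$ to those with $x=\beta,0,1$.

Let $\mc O$ be the ring of integers of $\QQ(\sqrt{-11})$. The prime $2$ is inert in $\mc O$, so there is $u\in(\mc O\otimes\widehat\ZZ)^\times$ which is a primitive cube root of unity at $2$ and equals $1$ at all other primes. It has norm $1$, so it acts on $T(E_\alpha)$ preserving the Weil pairing. It permutes the three points of order $2$ cyclically. Composing the isomorphism above with $u$ or $u^{-1}$, we obtain a symplectic isomorphism
$$\psi\colon T(E_\alpha)\longrightarrow T(E_\beta)$$
which takes the points with $x=0,1,\alpha$ to those with $x=0,1,\beta$. If $K$ is large enough, $\psi$ commutes with $\Gal_K$.

The monodromy group of the Legendre family, together with $-1$, generates the level $2$ subgroup of $\SL_2(\ZZ)$. Hence one of $\pm\psi$ is induced by a path from $\alpha$ to $\beta$ in $\PP^1_{\Qbar}\setminus\{0,1,\infty\}$. Since $B$ is open in the square of this curve, there is a path $\gamma$ in $B$ from $b=(\lambda,\alpha)$ to $(\lambda,\beta)$ which induces the identity on $T(E_\lambda)$ and $\pm\psi$ on the second Tate module.

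We may assume that both end points are $K$-rational. Then $\Gal_K$ acts on the paths between them, and $c(g):=\gamma^{-1}\circ g(\gamma)$ defines a continuous map $c\colon\Gal_K\to\pi_1^{\text{\'et}}(B,b)$. For a cover defined over $K$, the bijection of fibers induced by $\gamma$ commutes with $g$ if and only if $c(g)$ acts trivially. In particular, $c$ takes values in $I$. Since $c(1)=1$ and $I_0$ is open in $I$, after one more finite extension of $K$ it takes values in $I_0$. By Proposition \ref{prop:tate}, the bijections $\mc F(X_{\lambda,\alpha})\to\mc F(X_{\lambda,\beta})$ induced by $\gamma$ are then equivariant for all $\mc F$.
\end{proof}

\section{Bad reduction}\label{sec:bad}

By Lemma \ref{lem:lambda}, the parameters of $X'=X_{\lambda,\alpha}$ are congruent at every place above $P$. The following theorem therefore completes the proof of the Main Theorem. As in \cite[Section 3]{LM}, the obstruction is that $\iota$ acquires fixed points modulo $p$. We transport a fixed point to an arbitrary model by the argument of Koll\'ar and Szab\'o \cite[Appendix]{RY}.

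\begin{theorem}\label{th:bad}
Let $L$ be a $p$-adic field with $p$ odd, and let $\pi$ be a uniformizer. Suppose that $(\lambda,\mu)\in\mc B_0(\mc O_L)$ satisfies $\lambda\neq\mu$ and $\lambda\equiv\mu\pmod\pi$. Then no smooth proper variety birational to $X_{\lambda,\mu}$ has potentially good reduction.
\end{theorem}

\begin{proof}
The hypotheses are preserved by finite extensions of $L$. So assume that $\mc Z$ is a smooth proper algebraic space over $\mc O_L$ whose generic fiber is birational to $X_{\lambda,\mu}$. Let $\mc W$ be the pullback of $\mc S\times E$ to $\mc O_L$. It is smooth, with special fiber $W_0=S_0\times E_0$.

The quadratic extension $L(\mc W)/L(\mc Z)$ comes from an \'etale cover of the proper variety $X_{\lambda,\mu}$, so it is unramified over the generic fiber of $\mc Z$. As $p$ is odd, it becomes unramified along the special fiber after we adjoin $\sqrt\pi$ to $L$. By purity of the branch locus, the normalization $\mc Y$ of $\mc Z$ in $L(\mc W)$ is then \'etale over $\mc Z$. Thus the involution $(\iota,-1)$ acts without fixed points on the proper algebraic space $\mc Y$.

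Modulo $\pi$ we have $Q\equiv\lambda(1-\lambda)(x-y)$, so (\ref{eq:eps}) gives $x'\equiv y$ and $y'\equiv x$. Hence $\varepsilon$ preserves the Gauss valuation of $L(x,y)$, and $\iota$ preserves its unique extension, the valuation along $S_0$. It induces a birational involution $\iota_0$ of $S_0$ which lifts the exchange of $x$ and $y$. Since $S_0$ is a K3 surface, $\iota_0$ is an automorphism. It preserves the smooth rational curve over $(0,0)$, so it has a fixed point.

It follows that $(\iota_0,-1)$ has a non-empty smooth fixed locus in $W_0$. Blowing up one of its components, we obtain a divisor which is fixed pointwise. Its local ring $A$ is a valuation ring of the function field of $W_0$. It is stable under the involution, which acts trivially on its residue field.

We now apply the valuative criterion of properness \cite[Tag 0A40]{stacks} twice. The generic point of $\mc Y$ extends over the local ring of $\mc W$ along $W_0$, so we get a map from the generic point of $W_0$ to $\mc Y$. This map in turn extends to $\Spec A\to\mc Y$. Both extensions are unique, hence equivariant. So the closed point of $\Spec A$ maps to a fixed point of $\mc Y$, a contradiction.
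\end{proof}

We end with two remarks on the scope of the result. If the factor $E$ is omitted, the same proofs give the Main Theorem for Enriques surfaces. On the other hand, our threefolds have infinite fundamental group, and the construction requires $2$ to be invertible. The argument does not treat simply connected Calabi--Yau threefolds or the prime $2$.

\end{document}
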